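\documentclass[a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lbb}{[\![}
\newcommand{\rbb}{]\!]}
\newcommand{\Ch}{\C\lbb\hbar\rbb}
\newcommand{\pd}{\partial}
\newcommand{\br}{\mathbf r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CK}{\mathcal K}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
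\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\theoremstyle{definition}
\newtheorem{Exp}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}
\numberwithin{equation}{section}

\title{Curvature in the quantization of 1-shifted Lie bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we determine what becomes of the quantization theorem of Niu and Py for 1-shifted Manin-triples $(\fg,\fh_+,\fh_-)$ when its assumption $\fg_2=0$ is dropped. We show that the whole theorem, including Koszul duality and the monoidal actions, holds for every finite-dimensional triple once the quantized Lagrangians are allowed to be curved. The curvature is given explicitly by Killing forms.

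We then prove that the curvature of either Lagrangian can be removed unless the double has a composition factor of Hamiltonian type $H(n)$, $n\geq 5$. In particular, every 1-shifted Lie bialgebra of dimension at most $14$ has a quantization as a DG algebra.

Finally, we use $H(5)$ to construct a $21$-dimensional 1-shifted Lie bialgebra that has no DG quantization of any kind. The theorem is therefore false in general in its uncurved form.
\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Etingof and Kazhdan \cite{EK}, every Lie bialgebra can be quantized. One can ask for the same statement for \textit{1-shifted Lie bialgebras}, which are graded Lie algebras with a compatible symmetric cobracket $\delta$ of degree $1$. They are called Lie 1-bialgebras in \cite{Mer} and odd Lie bialgebras in \cite{KMW}.

In \cite{NP}, Niu and Py identified these objects with 1-shifted Manin-triples $(\fg,\fh_+,\fh_-)$. They quantized the double $\fg$ as a curved differential graded algebra (CDGA) $U_\hbar(\fg)$ whose modules form a monoidal category. Their theorem on the Lagrangians \cite[Theorem 1.4]{NP} assumes that $\fg_2=0$. It provides DG algebras $U_\hbar(\fh_\pm)$ that deform $U(\fh_\pm)$, contain deformations of the Chevalley--Eilenberg complexes, are related by Koszul duality, and define module categories over $U_\hbar(\fg)\Mod$. The assumption serves to kill a certain element $c\in\fg_2$. For $c\neq0$ the quantization problem was left open, and only algebras larger than $U(\fh_\pm)$ were obtained \cite[Section 3.2.3]{NP}.

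In this work, we settle whether the assumption can be removed. The answer depends on whether curvature is allowed. Write $c=c^++c^-$ with $c^\pm\in\fh_\pm$. Let $K_\pm$ be the Killing form of $\fh_\pm$, and let $\nabla$ denote multiplication.

\begin{Thm}[Proposition \ref{Prop:c} \& Theorem \ref{Thm:quant}]\label{Thm:A}
Let $(\fg,\fh_+,\fh_-)$ be any finite-dimensional 1-shifted Manin-triple. The formula
\be\label{eq:dintro}
d_\pm x=\hbar\Big(\nabla\delta x+\frac1{24}K_\pm(\delta x)\Big),\qquad x\in\fh_\pm,
\ee
defines CDGAs $U_\hbar(\fh_\pm)=(U(\fh_\pm)\lbb\hbar\rbb,d_\pm,\hbar^2c^\pm)$ with the following properties.
\begin{itemize}
\item They reduce to $U(\fh_\pm)$ modulo $\hbar$.
\item The subalgebra $U_\hbar(\hbar\fh_\pm)$ generated by $\hbar\fh_\pm$ reduces to the Chevalley--Eilenberg complex of $\fh_\mp$.
\item $U_\hbar(\hbar\fh_\mp)$ is Koszul dual to $U_\hbar(\fh_\pm)$.
\item $U_\hbar(\fh_+)\Mod$ is a right module category, and $U_\hbar(\fh_-)\Mod$ a left module category, over $U_\hbar(\fg)\Mod$.
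\end{itemize}
No other differential and curvature on $U(\fh_\pm)\lbb\hbar\rbb$ are compatible with the coactions of \cite{NP}.
\end{Thm}

When $c=0$, these are the DG algebras of \cite{NP}. In general, one may subtract a central element $z\in\fg_2$ from the curvature of the double, and Theorem \ref{Thm:A} then has a version with $c$ replaced by $c-z$. Our second result is that this freedom is enough to remove the curvature, apart from one family of exceptions.

\begin{Thm}[Theorem \ref{Thm:remove}]\label{Thm:B}
Suppose that no composition factor of the Lie superalgebra $\fg$ is a Hamiltonian Lie superalgebra $H(n)$ with $n\geq5$. This holds, for instance, if $\dim\fh_\pm\leq14$.
\begin{itemize}
\item For each of $\fh_+$ and $\fh_-$, there is a central element $z\in\fg_2$ for which its quantization is a DG algebra.
\item If moreover the center of $\fg$ vanishes in degree $2$, or if $\fg$ is solvable, then $c=0$, and \cite[Theorem 1.4]{NP} holds as stated.
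\end{itemize}
\end{Thm}

Finally, the exception is real.

\begin{Thm}[Theorem \ref{Thm:counter}]\label{Thm:C}
There is a 1-shifted Manin-triple with $\dim\fh_\pm=21$ for which no DG algebra has the first two properties of Theorem \ref{Thm:A} for $\fh_+$. Moreover, the DG Poisson algebra $\CE^*(\fh_-)$ has no deformation quantization as a DG algebra.
\end{Thm}

\subsection{Relation to earlier work}

That $U(\fh)$ has a curved deformation for finite-dimensional $\fh$ is due to Merkulov \cite{Mer}, who constructed one from graphs with wheels. Curved $A_\infty$ quantizations also follow from the graded formality theorem \cite{Kon,CF}, and their Koszul duality is studied in \cite{Sho,CFFR}. The constant term in \eqref{eq:dintro} is the first correction in Duflo's map \cite{Duf}. What Theorem \ref{Thm:A} adds is that the curvatures are the two components of $c$, that the monoidal actions and the explicit Koszul duality of \cite{NP} persist, and that the actions determine the structure.

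Khoroshkin, Merkulov and Willwacher \cite{KMW} studied the genus two relation under which $\nabla\delta$ squares to zero. Their obstruction, like that of \cite{Mer}, concerns universal formulas. It does not decide whether a given finite-dimensional bialgebra has a DG quantization, which is the subject of Theorems \ref{Thm:B} and \ref{Thm:C}. The closest counterexample we know is Willwacher's \cite{Wil}. There, the contraction of a Killing form with a Casimir element obstructs the quantization of a \textit{module} over a Kontsevich star product. Mathieu \cite{Mat} found Poisson algebras without quantization, but these are singular. The algebra in Theorem \ref{Thm:C} is free graded commutative, with a linear bracket and a quadratic differential.

\subsection{Structure of the paper and future directions}

\subsubsection*{Structure of the paper}
\begin{itemize}
\item In Section \ref{sec:c}, we recall the quantized double and compute $c$.
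\item In Section \ref{sec:quant}, we quantize the Lagrangians and prove Theorem \ref{Thm:A}.
\item In Section \ref{sec:remove}, we prove Theorem \ref{Thm:B} using the structure theory of Lie superalgebras.
\item In Section \ref{sec:counter}, we construct the example of Theorem \ref{Thm:C}.
\end{itemize}

\subsubsection*{Future directions}
\begin{itemize}
\item The smallest dimension of a bialgebra without DG quantization lies between $15$ and $21$. We do not know its value.
\item In the first part of Theorem \ref{Thm:B}, the element $z$ depends on the Lagrangian, so the Koszul dual of the resulting DG algebra may still be curved. It would be interesting to describe the triples with an \textit{augmented} DG quantization.
\end{itemize}

\subsection{Conventions}

All Lie algebras are finite-dimensional over $\C$ and $\Z$-graded, and the Koszul sign rule is in force. We write $F$ for the grading operator. As in \cite{NP}, a \textit{1-shifted metric} on $\fg$ is a non-degenerate form $\kappa$ that pairs $\fg_n$ with $\fg_{1-n}$ and satisfies
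\be\label{eq:kappa}
\kappa(x,y)=-\kappa(y,x),\qquad \kappa([x,y],w)=(-1)^{|y|}\kappa(x,[y,w]).
\ee
Equivalently, $\langle x,y\rangle=(-1)^{|x|}\kappa(x,y)$ is symmetric and invariant in the usual sense. A \textit{1-shifted Manin-triple} is a decomposition $\fg=\fh_+\oplus\fh_-$ into graded Lagrangian subalgebras. The components of $y\in\fg$ are denoted by $y^\pm$. The Killing form of $\fh_\pm$ is $K_\pm(x,y)=\str_{\fh_\pm}(\ad x\ad y)$.

We regard $\Sym^n(\fg)$ as a subspace of $U(\fg)$ by symmetrization. We write $\Delta$ and $\eta$ for the standard coproduct and counit, $q\cdot v$ for the adjoint action of $q\in U(\fg)$ on $v\in\fg$, and $a\circ b=ab+(-1)^{|a||b|}ba$. Modules over $\Ch$ are topologically free in each degree, and their tensor products are completed.

A \textit{CDGA} $(A,d,W_A)$ is a graded algebra with a derivation $d$ of degree $1$ and an element $W_A$ of degree $2$ such that $d^2=[W_A,-]$ and $dW_A=0$. A morphism $(f,\alpha):A\to B$ consists of an algebra map $f$ and an element $\alpha\in B_1$ such that
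\be
f d=(d+[\alpha,-])f,\qquad f(W_A)=W_B+d\alpha+\alpha^2.
\ee
A module is a graded module with a compatible derivation of degree $1$. Its square is required to be $m\mapsto W_Am$ for a left module, and $m\mapsto -mW_A$ for a right module. Left modules pull back along $(f,\alpha)$ by adding $\alpha$ to the derivation.

\section{The curvature of a 1-shifted Manin-triple}\label{sec:c}

\subsection{Recollection on the quantized double}

Fix a 1-shifted Manin-triple, and homogeneous bases $\{x_a\}$ of $\fh_+$ and $\{\epsilon^a\}$ of $\fh_-$ with $\kappa(x_a,\epsilon^b)=\delta_a^b$. Note that $x_a$ and $\epsilon^a$ have opposite parity. Put
\be
\br=\sum_a x_a\otimes\epsilon^a,\qquad \Omega=\br-\br^{21},\qquad \rho=-\frac12\sum_a(x_a\epsilon^a+\epsilon^ax_a),
\ee
and define $\delta y=[-\br,\Delta y]$ for $y\in\fg$ and $\pd=[\rho,-]$ on $U(\fg)$. The tensor $\Omega$ is the invariant Casimir tensor of $\kappa$. It follows that $\nabla\Omega=\sum[x_a,\epsilon^a]$ is central, that $\delta y$ is symmetric, and that $\pd y=\nabla\delta y$. We use the following result.

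\begin{Prop}[{\cite[Lemma 3.3 \& Theorem 3.5]{NP}}]\label{Prop:NP}
One has $\rho^2=c-W$, where $c\in\fg_2$ and $W\in\Sym^3(\fg)$ is central in $U(\fg)$. In particular $\pd^2=[c,-]$ and $\pd c=0$. Moreover,
\be\label{eq:MC0}
(\pd\otimes1+1\otimes\pd)\br=2\br^2,\qquad \Delta\pd=(\pd\otimes1+1\otimes\pd-2[\br,-])\Delta.
\ee
\end{Prop}

Consequently $U_\hbar(\fg)=(U(\fg)\lbb\hbar\rbb,\hbar\pd,\hbar^2c)$ is a coalgebra object in CDGAs with coproduct $(\Delta,-2\hbar\br)$. The morphism $(\mathrm{Id},\hbar\rho)$ identifies it with the canonical form $(U(\fg)\lbb\hbar\rbb,0,\hbar^2W)$ of the quantized double.\footnote{Under this identification the coproduct becomes $(\Delta,-\hbar\Omega)$. The substitution $\hbar\mapsto-\hbar$ turns it into the coproduct $(\Delta,\hbar\Omega)$ of \cite{NP}.}

Exchanging $\fh_+$ with $\fh_-$ and $\kappa$ with $-\kappa$ exchanges $x_a$ with $\epsilon^a$, and fixes $\rho$, $\delta$ and $c$. We will use this symmetry without further comment.

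\subsection{A formula for the curvature}

\begin{Lem}\label{Lem:delta}
For $x\in\fh_+$, we have
\be\label{eq:delta}
\delta x=-\sum_a x_a\otimes[\epsilon^a,x]^+=\sum_{a,b}(-1)^{|\epsilon^a||x_b|}\kappa(x,[\epsilon^a,\epsilon^b])\,x_a\otimes x_b.
\ee
If $k=\sum K_+(x_a,x_b)[\epsilon^a,\epsilon^b]$, then $K_+(\delta x)=\kappa(x,k)$. These statements remain true when $\fh_-$ is replaced by any graded Lagrangian subspace complementary to $\fh_+$, and the class of $k$ in $\fg/\fh_+$ does not depend on this subspace.
\end{Lem}

\begin{proof}
Since $\Omega$ is invariant, $[\Delta x,\br]=[\Delta x,\br^{21}]$. The left side lies in $\fh_+\otimes\fg$ and the right side in $\fg\otimes\fh_+$. So $\delta x=(-1)^{|x|}[\Delta x,\br]$ equals its component in $\fh_+\otimes\fh_+$, which is the first expression in \eqref{eq:delta}. The second follows from $y^+=\sum\kappa(y,\epsilon^b)x_b$ and \eqref{eq:kappa}. If $K_+(x_a,x_b)\neq0$, then $|\epsilon^a||x_b|$ is even, so $K_+(\delta x)=\kappa(x,k)$.

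We have not used that $\fh_-$ is a subalgebra. A change of complement adds to $\br$ a tensor $\mathbf t\in\fh_+\otimes\fh_+$, and adds $[-\mathbf t,\Delta x]$ to $\delta x$. The invariant form $K_+$ kills this term. Hence $\kappa(-,k)|_{\fh_+}$ is unchanged, and so is $k$ modulo $\fh_+$.
\end{proof}

Let $Q$ be the derivation of the commutative algebra $\Sym(\fh_+)$ that sends $x$ to the product of the two factors of $\delta x$. By \eqref{eq:delta}, $(\Sym(\fh_+),Q)$ is the Chevalley--Eilenberg complex $\CE^*(\fh_-)$. With the linear Poisson bracket coming from $\fh_+$, it is a DG Poisson algebra. We also note that a functional $\phi$ of degree $1$ on $\fh_+$ has the form $\kappa(-,u)$ for some $u\in\fh_-$ of degree $2$, and that \eqref{eq:delta} gives
\be\label{eq:phidelta}
(\phi\otimes1)\delta x=-[u,x]^+.
\ee

\begin{Prop}\label{Prop:c}
The components of $c$ are
\be\label{eq:c}
c^+=\frac1{12}\sum_{a,b}K_-(\epsilon^a,\epsilon^b)[x_a,x_b],\qquad c^-=\frac1{12}\sum_{a,b}K_+(x_a,x_b)[\epsilon^a,\epsilon^b].
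\ee
\end{Prop}

\begin{proof}
For even elements $y,v$ of any associative algebra,
\[
y^2v+vy^2=\tfrac23(y^2v+yvy+vy^2)+\tfrac13[y,[y,v]].
\]
By polarization and the sign rule, for $q\in\Sym^2(\fg)$ and $v\in\fg$ we obtain
\be\label{eq:anti}
q\circ v=2\,\mathrm{sym}(qv)+\tfrac13\,q\cdot v,
\ee
where $\mathrm{sym}(qv)\in\Sym^3(\fg)$ is the symmetrization of the commutative product. Now
\[
\rho^2=\tfrac12\pd\rho=-\tfrac14\sum_a\big((\pd x_a)\circ\epsilon^a+(\pd\epsilon^a)\circ x_a\big),
\]
so $-12c=\sum\big((\pd x_a)\cdot\epsilon^a+(\pd\epsilon^a)\cdot x_a\big)$. Let $P$ be the operator $w\mapsto\rho\cdot w$ on $\fg$. Then $(\pd y)\cdot w=P[y,w]-(-1)^{|y|}[y,Pw]$. Since $[x_a,\epsilon^a]+[\epsilon^a,x_a]=0$, we get
\be\label{eq:12c}
12c=\sum_a(-1)^{|x_a|}[x_a,P\epsilon^a]+\sum_b(-1)^{|\epsilon^b|}[\epsilon^b,Px_b].
\ee
The components $(P\epsilon^a)^-$ and $(Px_b)^+$ contribute
\[
\sum_{a,b}\Big((-1)^{|x_a|}\kappa(x_b,P\epsilon^a)[x_a,\epsilon^b]+(-1)^{|\epsilon^b|}\kappa(Px_b,\epsilon^a)[\epsilon^b,x_a]\Big).
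\]
Applying \eqref{eq:kappa} twice gives $\kappa(y,Pw)=(-1)^{|y|+1}\kappa(Py,w)$. In a non-zero term, $x_a$ and $\epsilon^b$ have the same parity, which is that of $|x_b|+1$. The two summands therefore cancel. What remains of the first sum in \eqref{eq:12c} lies in $\fh_+$, and what remains of the second lies in $\fh_-$. Thus
\[
12c^+=\sum_{a,b}(-1)^{|x_a|}\kappa(P\epsilon^a,\epsilon^b)[x_a,x_b].
\]
As $\sum[x_a,\epsilon^a]$ is central, $P=-\sum\ad x_a\ad\epsilon^a$. For $w,w'\in\fh_-$ with $|w|+|w'|=0$, this gives
\begin{align*}
\kappa(Pw,w')&=-\sum_a(-1)^{|\epsilon^a|+|w|}\kappa(x_a,[[\epsilon^a,w],w'])\\
&=-\sum_a(-1)^{|\epsilon^a|}\kappa(x_a,[w',[w,\epsilon^a]])=-(-1)^{|w|}K_-(w,w').
\end{align*}
The formula for $c^+$ follows, and the one for $c^-$ follows by symmetry.
\end{proof}

\begin{Exp}
Let $\fs$ be a simple Lie algebra in degree $0$, and let $\fh_+=\fs\oplus\C X$ with $X$ central of degree $-1$. Put $\delta\fs=0$, and let $\delta X\in\fs\otimes\fs$ be inverse to the Killing form. Then $12\kappa(X,c^-)=K_+(\delta X)=\dim\fs$. So $c\neq0$ already occurs for $\dim\fh_+=4$.
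\end{Exp}

\section{Quantization of the Lagrangians}\label{sec:quant}

Fix a central element $z\in\fg_2$, possibly zero, and put $c_z=c-z$. Since $z$ is central and primitive,
\[
U^z_\hbar(\fg)=(U(\fg)\lbb\hbar\rbb,\hbar\pd,\hbar^2c_z)\simeq(U(\fg)\lbb\hbar\rbb,0,\hbar^2(W-z))
\]
is again a coalgebra object with coproduct $(\Delta,\alpha)$, where $\alpha=-2\hbar\br$.

\subsection{Curved algebras and monoidal actions}

By Lemma \ref{Lem:delta}, $\pd$ preserves $U(\fh_\pm)$. Hence so does $\pd^2=[c_z,-]$, and $c_z^\mp$ normalizes $\fh_\pm$. By \eqref{eq:kappa}, the functionals
\be
\phi_+(x)=\kappa(x,c_z^-)\quad(x\in\fh_+),\qquad \phi_-(w)=\kappa(c_z^+,w)\quad(w\in\fh_-)
\ee
then vanish on commutators. They extend to derivations $\phi_\pm$ of $U(\fh_\pm)$ of degree $1$. We define
\be
U_\hbar^z(\fh_\pm)=\big(U(\fh_\pm)\lbb\hbar\rbb,\ d_\pm,\ \hbar^2c_z^\pm\big),\qquad d_\pm=\hbar\big(\pd+\tfrac12\phi_\pm\big).
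\ee
For $z=0$, this is \eqref{eq:dintro}, by Lemma \ref{Lem:delta} and Proposition \ref{Prop:c}. Let
\[
U^z_\hbar(\hbar\fh_\pm)=\prod_{n\geq0}\hbar^n\Sym^n(\fh_\pm)\lbb\hbar\rbb
\]
be the closed subalgebra generated by $\hbar\fh_\pm$.

\begin{Thm}\label{Thm:quant}
The following hold for every 1-shifted Manin-triple.
\begin{enumerate}
\item $U^z_\hbar(\fh_\pm)$ is a CDGA that reduces to $U(\fh_\pm)$ modulo $\hbar$.
\item $U^z_\hbar(\hbar\fh_\pm)$ is a sub-CDGA. Its reduction modulo $\hbar$ is the complex of all Chevalley--Eilenberg cochains of $\fh_\mp$.
\item The pair $(\Delta,\alpha)$ defines coassociative and counital morphisms of CDGAs
\[
U^z_\hbar(\fh_+)\to U^z_\hbar(\fh_+)\otimes U^z_\hbar(\fg),\qquad U^z_\hbar(\fh_-)\to U^z_\hbar(\fg)\otimes U^z_\hbar(\fh_-).
\]
Thus $U^z_\hbar(\fh_+)\Mod$ and $U^z_\hbar(\fh_-)\Mod$ are right and left module categories over $U^z_\hbar(\fg)\Mod$.
\item These are the only CDGA structures on $U(\fh_\pm)\lbb\hbar\rbb$ for which $(\Delta,\alpha)$ is such a morphism.
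\item $U^z_\hbar(\hbar\fh_\mp)$ is Koszul dual to $U^z_\hbar(\fh_\pm)$, in the sense of Proposition \ref{Prop:Koszul} below.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of 1--4]
We treat $\fh_+$. The argument for $\fh_-$ is the same with the tensor factors reversed.

1. Let $x\in\fh_+$. Since $\delta x$ is symmetric, \eqref{eq:phidelta} gives $\phi_+\pd x=2(\phi_+\otimes1)\delta x=-2[c_z^-,x]$. Therefore
\[
d_+^2x=\hbar^2\big([c_z,x]-[c_z^-,x]\big)=[\hbar^2c_z^+,x].
\]
The elements $\pd c_z^\pm\in\Sym^2(\fh_\pm)$ have sum zero, so both vanish. Also $\phi_+(c_z^+)=0$ for degree reasons. Hence $d_+c_z^+=0$.

2. We have $d_+(\hbar x)=\hbar^2\nabla\delta x+\frac12\hbar^2\phi_+(x)$. The last term and the curvature $\hbar(\hbar c_z^+)$ lie in $\hbar\,U^z_\hbar(\hbar\fh_+)$. So the reduction is the completion of $(\Sym(\fh_+),Q)$.

3. We have $\Delta\phi_+=(\phi_+\otimes1)\Delta$, as one checks on generators. Together with the second identity in \eqref{eq:MC0}, this is the condition on the differentials. Next,
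\be\label{eq:phir}
(\phi_+\otimes1)\br=1\otimes c_z^-,\qquad(1\otimes\phi_-)\br=c_z^+\otimes1.
\ee
By the first identity in \eqref{eq:MC0}, it follows that $d\alpha+\alpha^2=-\hbar^2\,1\otimes c_z^-$ in $U^z_\hbar(\fh_+)\otimes U^z_\hbar(\fg)$. The condition on the curvatures thus reads
\[
\Delta c_z^+=c_z^+\otimes1+1\otimes c_z-1\otimes c_z^-,
\]
which is true. Both iterated coactions are given by the iterated coproduct and the element $-2\hbar(\br^{12}+\br^{13}+\br^{23})$. Counitality follows from $(1\otimes\eta)\br=0$.

4. Let $(d_++D,\hbar^2c_z^++w)$ be another such structure. Subtracting the conditions for the two structures gives
\[
\Delta D=(D\otimes1)\Delta,\qquad \Delta w=w\otimes1+(D\otimes1)\alpha.
\]
Apply $\eta\otimes1$. The first equation shows that $Dx$ is a scalar for $x\in\fh_+$, so $Dx=\kappa(x,u)$ for some $u\in\fh_-\lbb\hbar\rbb$. The second then gives $w=-2\hbar u$. Since $w\in U(\fh_+)\lbb\hbar\rbb$, we get $u=0$ and $w=0$.
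\end{proof}

\subsection{Koszul duality}

Put $A=U^z_\hbar(\fh_+)$ and $B=U^z_\hbar(\hbar\fh_-)$. Their curvatures $W_A$ and $W_B$ are divisible by $\hbar$, so their reductions are complexes. As usual for such algebras \cite{Pos}, quasi-isomorphisms are tested modulo $\hbar$.

The element $\alpha=-2\sum x_a\otimes\hbar\epsilon^a$ lies in $A\otimes B$. By \eqref{eq:MC0} and \eqref{eq:phir}, it satisfies the curved Maurer--Cartan equation
\be\label{eq:MC}
W_A\otimes1+1\otimes W_B+d\alpha+\alpha^2=0.
\ee
Give $B$ the topology induced from $U(\fh_-)\lbb\hbar\rbb$, and let $C$ be the module of continuous $\Ch$-linear functionals on $B$. Then $C\cong\Sym(\fh_+[1])\lbb\hbar\rbb$ and $B=\Hom_{\Ch}(C,\Ch)$. The product and differential of $B$ are continuous, so $C$ is a $B$-bimodule with a derivation whose square is $[W_B,-]$. Consider
\be
\CK=A\otimes C,\qquad d_\CK=d_A\otimes1+1\otimes d_C+\alpha\cdot-,
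\ee
where $\alpha$ acts through the left actions on both factors.

\begin{Prop}\label{Prop:Koszul}
$\CK$ is a right module over the CDGA $A\otimes B$, and $\CK/\hbar\CK$ is a semi-free resolution of the trivial $U(\fh_+)$-module. The action of $B$ defines a morphism of CDGAs
\be\label{eq:Koszul}
B^{op}\longrightarrow\End_A(\CK),
\ee
which is a quasi-isomorphism modulo $\hbar$.
\end{Prop}

\begin{proof}
Let $\mathcal W=W_A\otimes1+1\otimes W_B$. By \eqref{eq:MC},
\[
d_\CK^2m=\mathcal Wm-m\mathcal W+(d\alpha+\alpha^2)m=-m\mathcal W.
\]
So $\CK$ is a right module. The algebra $\End_A(\CK)$ of graded $A$-linear maps is then a CDGA with differential $[d_\CK,-]$ and curvature $m\mapsto-mW_B$, and \eqref{eq:Koszul} respects both.

Write $U=U(\fh_+)$, $C_0=C/\hbar C$ and $\CK_0=\CK/\hbar\CK=U\otimes C_0$. The differential of $\CK_0$ lowers the polynomial degree in $C_0$, so $\CK_0$ is semi-free. Filter it by total polynomial degree. On the associated graded only $\alpha$ survives, and we obtain the Koszul complex $\Sym(\fh_+)\otimes\Sym(\fh_+[1])$, which is exact in positive polynomial degree. Hence the augmentation $\CK_0\to\C$ is a quasi-isomorphism.

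Since $\CK$ is topologically free over $A$, the reduction of $\End_A(\CK)$ is $\End_U(\CK_0)$. By semi-freeness,
\[
\End_U(\CK_0)\longrightarrow\Hom_U(\CK_0,\C)=\Hom(C_0,\C)
\]
is a quasi-isomorphism. Its composite with the reduction of \eqref{eq:Koszul} is the duality isomorphism $B/\hbar B\cong\Hom(C_0,\C)$. This proves the last claim, and completes the proof of Theorem \ref{Thm:quant}.
\end{proof}

\begin{Rem}
If $c_z=0$, then $\CK$ is the twisted tensor product used in \cite[Proposition 3.17]{NP}. It resolves the augmentation module, and \eqref{eq:Koszul} becomes $B^{op}\simeq\mathrm{RHom}_A(\Ch,\Ch)$.
\end{Rem}

\section{Removing the curvature}\label{sec:remove}

The algebra $U_\hbar^z(\fh_\pm)$ is uncurved exactly when $c-z\in\fh_\mp$. In this section, we prove the following.

\begin{Thm}\label{Thm:remove}
Suppose that no composition factor of the Lie superalgebra $\fg$ is isomorphic to $H(n)$ with $n\geq5$. Then there are central elements $z_\pm\in\fg_2$ such that $c-z_\pm\in\fh_\mp$, so that $U_\hbar^{z_\pm}(\fh_\pm)$ are DG algebras. If $\fg$ is solvable, one can take $z_\pm=0$.
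\end{Thm}

Whenever both $z_\pm$ vanish, we have $c\in\fh_+\cap\fh_-=0$. Also $\dim H(n)=2^n-2\geq30$ for $n\geq5$. So Theorem \ref{Thm:B} follows.

\subsection{Isotropic ideals of the double}

We need two results on finite-dimensional complex Lie superalgebras. Let $\Lambda(n)$ be the Grassmann algebra on $n$ generators.
\begin{itemize}
\item (Cheng \cite{Che}.) If $L$ is non-abelian and has no non-zero proper ideal stable under all derivations, then $L\cong S\otimes\Lambda(n)$ with $S$ simple, and $\Der L=(\Der S\otimes\Lambda(n))\rtimes\Der\Lambda(n)$.
\item (Kac \cite[Theorem 5 \& Proposition 5.1.2]{Kac}.) A simple Lie superalgebra with an even outer derivation is one of $A(n,n)$, $P(n)$, $S(n)$, or $H(n)$ with $n\geq5$. For $P(n)$ and $S(n)$, the outer derivations are spanned by the operator of the standard $\Z$-grading.
\end{itemize}

\begin{Lem}\label{Lem:conformal}
Let $S$ be a simple Lie superalgebra with a non-degenerate invariant form, even or odd. Suppose that an even derivation $E$ satisfies $(Es,s')+(s,Es')=b\,(s,s')$ with $b\neq0$. Then $S\cong H(n)$ with $n\geq5$.
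\end{Lem}

\begin{proof}
Inner derivations preserve the form. So $E$ is outer, and we may change it by an inner derivation.

For $A(n,n)$, the even and odd parts have different dimensions, so the form is even. The even part is semisimple, so we may assume that $E$ vanishes on it. This forces $b=0$.

For $P(n)$ and $S(n)$, we may assume that $E$ is a multiple of the grading operator. Then the form pairs the lowest graded component with the highest. But their dimensions differ: they are $\binom{n+1}2$ and $\binom{n+2}2$ for $P(n)$, and $n$ and $\binom{n+1}2$ for $S(n)$.
\end{proof}

The next lemma uses reduction by an isotropic ideal, as in the theory of double extensions \cite{MR}.

\begin{Lem}\label{Lem:IJ}
Under the hypothesis of Theorem \ref{Thm:remove}, there are graded isotropic subspaces $I\subseteq J$ of $\fg$ such that:
\begin{enumerate}
\item $I$ is an ideal and $[I,I^\perp]=0$;
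\item $J^\perp/I$ is a nilpotent ideal of $I^\perp/I$;
\item $[J,J]$ is central in $\fg$, and is zero if $\fg$ is solvable.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $I$ be a maximal isotropic graded ideal. Then $I^\perp$ is an ideal, and $[I,I^\perp]=0$ by invariance. The algebra $\fg$ acts on the 1-shifted metric Lie algebra $\fm=I^\perp/I$ by derivations that preserve the form. By maximality, $\fm$ has no non-zero isotropic graded submodule. Every simple graded submodule is therefore non-degenerate, and $\fm=\bigoplus\fm_i$ is an orthogonal sum of such submodules. Each $\fm_i$ is an ideal of $\fm$.

Let $\fr_i$ be the largest nilpotent ideal of $\fm_i$. It is stable under the automorphisms $t^F$, hence graded. Let $J_i$ be its orthogonal in $\fm_i$. We claim that
\be\label{eq:claim}
J_i\subseteq\fr_i,\qquad XJ_i\subseteq\fr_i\quad\text{for all }X\in[\fg,\fg].
\ee
If $\fm_i$ is abelian, then $J_i=0$. Suppose that it is not. An ideal of $\fm_i$ stable under all derivations is stable under $F$ and $\fg$, so it is $0$ or $\fm_i$. By Cheng's theorem, $\fm_i\cong S\otimes\Lambda(n)$, and $\fr_i=S\otimes\Lambda^{>0}$. Here $S$ is a composition factor of $\fg$.

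The case $n=0$ is excluded by Lemma \ref{Lem:conformal}, because $F$ rescales $\langle-,-\rangle$ with $b=1$. So $n\geq1$. By invariance, $J_i$ commutes with $\fr_i$, and it has the dimension of $S$. Hence $J_i=S\otimes\Lambda^n\subseteq\fr_i$.

If $n\geq2$, then $J_i\subseteq[\fr_i,\fr_i]$, so every derivation maps $J_i$ into $\fr_i$.

If $n=1$, write $\fm_i=S\oplus S\theta$. The action of $\fg$ gives a homomorphism
\[
\fg\longrightarrow\Der\Lambda(1)=\C\pd_\theta\oplus\C\theta\pd_\theta.
\]
An even element of $\fg$ acts as $X_0+X_1\theta+b\,\theta\pd_\theta$ with $X_0,X_1\in\Der S$. The formula $(s,s')=\langle s,s'\theta\rangle$ defines a non-degenerate invariant form on $S$. Since $\fg$ preserves $\langle-,-\rangle$ and $S\theta$ is isotropic,
\[
(X_0s,s')+(s,X_0s')+b\,(s,s')=0.
\]
By Lemma \ref{Lem:conformal}, $b=0$. The image of $\fg$ thus lies in the abelian subalgebra $\C\pd_\theta$. So $[\fg,\fg]$ acts $\Lambda(1)$-linearly and preserves $J_i=\fr_i=S\theta$. This proves \eqref{eq:claim}.

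Let $J\subseteq I^\perp$ be the preimage of $\bigoplus J_i$. It is isotropic, and $J^\perp/I=\bigoplus\fr_i$. For $X\in[\fg,\fg]$ and $v,v'\in J$, the claim gives $\kappa(X,[v,v'])=\pm\kappa([X,v],v')=0$. Hence $[J,J]$ lies in $[\fg,\fg]^\perp$, which is the center. If $\fg$ is solvable, all $\fm_i$ are abelian, so $J=I$ and $[J,J]=0$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:remove}}

By symmetry and Lemma \ref{Lem:IJ}, it suffices to show that $c^-\in[J,J]+\fh_+$. Lemma \ref{Lem:delta} allows us to compute $c^-$ modulo $\fh_+$ with any graded Lagrangian complement $\fl$ of $\fh_+$. We choose one adapted to $I$ and $J$.

Take a graded complement of $I\cap\fh_+$ in $I$, and extend it to a graded complement $J'$ of $J\cap\fh_+$ in $J$. For $n\leq0$, choose a complement $\fl_n$ of $(\fh_+)_n$ in $\fg_n$ with $J'_n\subseteq\fl_n\subseteq(J'_{1-n})^\perp$. This is possible because $J'$ is isotropic and $J'\cap\fh_+=0$. Let $\fl_{1-n}$ be the orthogonal of $\fl_n$ in $\fg_{1-n}$. Then $\fl$ is a Lagrangian complement containing $J'$. Each member $V$ of the flag
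\[
I\subseteq J\subseteq J^\perp\subseteq I^\perp
\]
is the sum of $V\cap\fh_+$ and $V\cap\fl$. Choose the basis $\{x_a\}$ of $\fh_+$ compatibly with this flag, and let $\{\epsilon^a\}$ be the dual basis of $\fl$. Then $\epsilon^a\in V^\perp$ whenever $x_a\notin V$.

Next, we have
\be\label{eq:Kvanish}
K_+(\fh_+\cap I,\fh_+)=0,\qquad K_+(\fh_+\cap J^\perp,\fh_+\cap I^\perp)=0.
\ee
Indeed, in both cases $\ad x\ad y$ is nilpotent on $\fg$. In the first case, it maps $\fg$ into $I$ and kills $I$. In the second, it maps $\fg$ into $I^\perp$, is nilpotent on $I^\perp/I$, and kills $I$.

Now suppose that $K_+(x_a,x_b)\neq0$. By \eqref{eq:Kvanish}, neither $x_a$ nor $x_b$ is in $I$, so $\epsilon^a,\epsilon^b\in I^\perp$. If one of $x_a,x_b$ is outside $I^\perp$, then its dual is in $I$, and $[\epsilon^a,\epsilon^b]=0$. Otherwise, \eqref{eq:Kvanish} shows that neither is in $J^\perp$, so $\epsilon^a,\epsilon^b\in J$. Every term of $\sum K_+(x_a,x_b)[\epsilon^a,\epsilon^b]$ therefore lies in $[J,J]$. By Proposition \ref{Prop:c}, the proof is complete. \qed

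\section{A 1-shifted Lie bialgebra without DG quantization}\label{sec:counter}

To rule out all quantizations, and not only those of Section \ref{sec:quant}, we use a weak definition. It allows the product to be deformed, and asks for neither an augmentation nor a coaction.

\begin{Def}\label{Def:DG}
A \textbf{DG quantization} of $\fh_+$ is a DG algebra $(A,d)$ over $\Ch$ such that $A/\hbar A=U(\fh_+)$ with zero differential, and such that the derivation $d_1$ of $U(\fh_+)$ induced by $\hbar^{-1}d$ satisfies
\be\label{eq:d1}
d_1x=\nabla\delta x+Dx+\phi(x),\qquad x\in\fh_+,
\ee
for some linear maps $D:\fh_+\to\fh_+$ and $\phi:\fh_+\to\C$ of degree $1$.
\end{Def}

Every DG algebra with the first two properties in Theorem \ref{Thm:A} is a DG quantization. Indeed, let $\tilde x$ denote lifts of the elements $x\in\fh_+$, and let $A'$ be the subalgebra generated by the $\hbar\tilde x$. The second property says that $d(\hbar\tilde x)$ is congruent modulo $\hbar A'$ to the corresponding lift of $\hbar^2\nabla\delta x$. Since $A'\subseteq\C+\hbar(\C+\tilde\fh_+)+\hbar^2A$, this gives \eqref{eq:d1}.

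By a \textit{DG deformation quantization} of $\CE^*(\fh_-)$, we mean a DG algebra $A$ over $\Ch$ with $A/\hbar A\cong(\Sym(\fh_+),Q)$, such that $\hbar^{-1}[-,-]$ induces the linear Poisson bracket.

\begin{Thm}\label{Thm:counter}
For the Manin-triple of Section \ref{subsec:triple}, which has $\dim\fh_\pm=21$, the bialgebra $\fh_+$ has no DG quantization, and $\CE^*(\fh_-)$ has no DG deformation quantization.
\end{Thm}

\subsection{The obstruction}

Recall that $c$ normalizes $\fh_-$, so that $\ad c$ is a derivation of $\fh_-$.

\begin{Prop}\label{Prop:obstruction}
Suppose that
\begin{enumerate}
\item[(a)] every derivation of $\fh_-$ of degree $1$ is inner;
\item[(b)] the derivation $\ad c$ of $\fh_-$ is not inner;
\item[(c)] the center of $\fh_-$ vanishes in degree $2$.
\end{enumerate}
Then $\fh_+$ has no DG quantization, and $\CE^*(\fh_-)$ has no DG deformation quantization.
\end{Prop}

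\begin{proof}
\textit{Step 1.} Let $E$ be a graded algebra containing $\fh_+$. Assume that symmetrization $\Sym(\fh_+)\to E$ is bijective, and that the commutator of two elements of $\fh_+$ differs from their Lie bracket by a scalar. We show that $E$ has no square-zero derivation $d_1$ of the form \eqref{eq:d1}. The case $E=U(\fh_+)$ is the first assertion.

Write $\delta x=\sum x'\otimes x''$. By symmetry of this tensor, $d_1\nabla\delta x=\sum(d_1x')\circ x''$. Hence
\[
d_1^2x=\sum(\nabla\delta x')\circ x''+\mathrm{sym}\big((DQ+QD)x\big)+2(\phi\otimes1)\delta x+D^2x+\phi(Dx).
\]
The identity \eqref{eq:anti} holds in $E$ with $q\cdot v$ computed by iterated commutators, and these differ from iterated Lie brackets by scalars. So, up to a scalar, the first sum has the same expression as in $U(\fh_+)$, where it is $\pd^2x=[c,x]$. Write $\phi=\kappa(-,u)$. By \eqref{eq:phidelta}, the components of $d_1^2x=0$ in $\Sym^2$ and $\Sym^1$ are
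\[
DQ+QD=0,\qquad [c,x]+D^2x-2[u,x]^+=0.
\]
Since $Q$ is the Chevalley--Eilenberg differential, the first equation says that the transpose $D^t$ is a derivation of $\fh_-$. The transpose of the second is
\[
\ad c=\pm(D^t)^2+2\ad u\qquad\text{on }\fh_-.
\]
By (a), $D^t=\ad v$ for some $v\in\fh_-$, so $(D^t)^2=\frac12\ad[v,v]$. This contradicts (b).

\textit{Step 2.} Let $(A,d)$ be a DG deformation quantization of $\CE^*(\fh_-)$, and let $y_a\in A$ be homogeneous lifts of the $x_a$. The products of $\hbar^k$ with ordered monomials of length $l$ in the $y_a$ form a topological basis. Let $A_{\geq n}$ be the closed span of those with $k+l\geq n$.

We have $[y_a,y_b]\in\hbar A_{\geq1}$. Reordering monomials, by induction on the power of $\hbar$, therefore gives $A_{\geq n}A_{\geq m}\subseteq A_{\geq n+m}$. In $\gr A$, the commutator $[y_a,y_b]$ is $\hbar$ times the lift of $[x_a,x_b]$, plus a scalar multiple of $\hbar^2$. Thus $E=\gr A/(\hbar-1)$ is an algebra as in Step 1.

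Since $Q$ is quadratic, $dy_a\equiv\hbar\phi_0(x_a)$ modulo $A_{\geq2}$, for some functional $\phi_0=\kappa(-,u_0)$. In particular $d$ preserves the filtration. The coefficients of the $\hbar y_b$ in $d^2y_a=0$ give $(\phi_0\otimes1)\delta=0$. By \eqref{eq:phidelta} and \eqref{eq:kappa}, $u_0$ is central in $\fh_-$, so $u_0=0$ by (c). Hence $d$ raises the filtration by one. It induces a square-zero derivation of $E$ of the form \eqref{eq:d1}, contrary to Step 1.
\end{proof}

\subsection{The Manin-triple}\label{subsec:triple}

\subsubsection{A splitting of $H(5)$}

Let $\Lambda$ be the Grassmann algebra on $p_1,p_2,q_1,q_2,\theta$. Give it the even Poisson bracket whose only non-zero values on generators are $\{p_i,q_i\}=\{q_i,p_i\}=\{\theta,\theta\}=1$. Then
\[
\fH=H(5)=\Lambda^1\oplus\Lambda^2\oplus\Lambda^3\oplus\Lambda^4,
\]
with brackets taken modulo constants. We place $\Lambda^k$ in degree $k-2$. Put $Y=p_1q_1p_2q_2$, and normalize the Berezin integral by $\int\theta Y=1$. Since $\int\{f,g\}=0$, the form $\langle f,g\rangle=\int fg$ is invariant. It makes $\fH$ a 1-shifted metric Lie algebra.

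The elements $p_iq_j$ are the matrix units of a subalgebra $\gl_2$. Its central element $h=p_1q_1+p_2q_2$ defines a \textit{weight} grading, in which $p_i$, $q_i$ and $\theta$ have weights $1$, $-1$ and $0$. The weight zero part of $\fH$ is
\[
\C\theta\oplus\gl_2\oplus\theta\gl_2\oplus\C Y,
\]
with summands in degrees $-1,0,1,2$. For $f,g\in\gl_2$, we have
\be\label{eq:b}
[\theta,\theta f]=f,\qquad[\theta f,\theta g]=fg=b(f,g)Y,\qquad b(f,g)=\tr f\tr g-\tr(fg),
\ee
where the traces are those of $2\times2$ matrices. The element $Y$ commutes with the weight zero part.

Let $\fn_+$ and $\fn_-$ be the parts of positive and negative weight. With $s_i=q_1q_2p_i$, the space $\fn_-$ has the basis
\be\label{eq:nminus}
q_i,\ \theta q_i,\ s_i,\ \theta s_i\quad(\text{weight }{-1},\ \text{degrees }{-1},0,1,2),\qquad q_1q_2,\ \theta q_1q_2\quad(\text{weight }{-2}).
\ee
The subspaces
\be
\fk_+=\theta\gl_2\oplus\C Y\oplus\fn_+,\qquad\fk_-=\C\theta\oplus\gl_2\oplus\fn_-
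\ee
are transverse Lagrangian subalgebras of dimension $15$. The algebra $\fk_+$ is nilpotent, because the degree plus twice the weight is positive on it. The elements $\xi=\theta h$ and $Y$ of $\fk_+$ normalize $\fk_-$, commute with $\gl_2$, and satisfy $[\xi,\xi]=2Y$.

\subsubsection{Twisting by a nilpotent Lie algebra}

Let $\fa$ have the basis $e_1,e_2,e_4,e_5,e_6,e_{10}$, with $e_i$ in degree $i$. Its non-zero brackets are, up to skew-symmetry,
\be
[e_1,e_1]=2e_2,\qquad[e_1,e_4]=e_5,\qquad[e_1,e_5]=[e_2,e_4]=e_6,\qquad[e_5,e_5]=-[e_4,e_6]=e_{10}.
\ee
This is a Lie algebra. Indeed, $e_4,e_5,e_6,e_{10}$ span a two-step nilpotent Lie algebra, on which $e_1$ acts by a derivation because $[e_5,e_5]+[e_4,e_6]=0$, and $e_2$ acts by the square of this derivation.

Let $\pi:\fa\to\fk_+$ be the homomorphism with $\pi e_1=\xi$, $\pi e_2=Y$, and $\pi e_i=0$ for $i\geq4$. Consider the orthogonal direct sum
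\be
\fg=\fH\oplus T^*[-1]\fa,\qquad T^*[-1]\fa=\fa\ltimes\fa^*[-1].
\ee
Define $\pi':\fk_-\to\fa^*[-1]$ by $\kappa(e,\pi'k)=-\kappa(\pi e,k)$ for all $e\in\fa$, and put
\be
\fh_+=\fk_+\oplus\fa^*[-1],\qquad\fh_-=\{e+\pi e: e\in\fa\}\oplus\{k+\pi'k:k\in\fk_-\}.
\ee

\begin{Lem}\label{Lem:triple}
$(\fg,\fh_+,\fh_-)$ is a 1-shifted Manin-triple with $c=-Y$. As a Lie algebra, $\fh_-\cong\fa\ltimes\fk_-$, where $e\in\fa$ acts on $\fk_-$ by $\ad\pi e$.
\end{Lem}

\begin{proof}
The two subspaces are Lagrangian and transverse by construction. Clearly $\fh_+$ and the graph of $\pi$ are subalgebras. For $k,l\in\fk_-$, we have $\kappa(\pi e,[k,l])=\pm\kappa([\pi e,k],l)=0$. So $\pi'[k,l]=0$, and the graph of $\pi'$ is a subalgebra isomorphic to $\fk_-$. Finally,
\[
[e+\pi e,k+\pi'k]=[\pi e,k]+[e,\pi'k]
\]
lies in $\fk_-\oplus\fa^*[-1]$. It is orthogonal to the graph of $\pi$ by invariance, so it lies in the graph of $\pi'$. This proves all the statements except the value of $c$.

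We apply Proposition \ref{Prop:c}. Since $\fh_+$ is nilpotent, $K_+=0$ and $c^-=0$. For $c^+$, take a basis of $\fh_+$ made of bases of $\fk_+$ and $\fa^*[-1]$. The latter elements are central in $\fh_+$ and do not contribute. The duals of the former lie in the ideal $\fk_-$ of $\fh_-$, on which $K_-$ is the Killing form of $\fk_-$.

This form has weight and degree zero, so it is supported on $\gl_2$. By \eqref{eq:nminus}, $\fn_-$ is the sum of two isomorphic $\gl_2$-modules of opposite parity, and does not contribute to the supertrace. So the form is the Killing form $K$ of $\gl_2$. Let $\{g^a\}$ and $\{g_a\}$ be bases of $\gl_2$ that are dual under $b$. The element of $\fk_+$ dual to $g^a$ is $-\theta g_a$. By \eqref{eq:b},
\[
12c^+=\sum_{a,a'}K(g^a,g^{a'})\,b(g_a,g_{a'})\,Y=\tr(b^{-1}K)\,Y.
\]
On $\mathfrak{sl}_2$ we have $K=-4b$, while $h$ is $b$-orthogonal to $\mathfrak{sl}_2$ and lies in the kernel of $K$. The trace is therefore $-12$.
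\end{proof}

\begin{Rem}
The same computation gives $c=-Y=-\xi^2$ for the triple $(\fH,\fk_+,\fk_-)$. There, $\pd+\ad\xi$ is a square-zero differential on $U(\fk_+)$. The role of $\fa$ is to make this correction unavailable.
\end{Rem}

\subsection{Proof of Theorem \ref{Thm:counter}}

We verify the conditions of Proposition \ref{Prop:obstruction} for $\fh_-=\fa\ltimes\fk_-$. The weight zero part of $\fh_-$ is $\C\theta\oplus\gl_2\oplus\fa$.

\textit{Conditions (b) and (c).} The derivation $\ad Y$ of $\fh_-$ is zero on $\fa$ and on $\gl_2$, but $[Y,q_1]=-q_1p_2q_2\neq0$. An element of $\fh_-$ of degree $2$ that commutes with $h$ is a multiple of $e_2$. If it also commutes with $e_4$, it is zero. Hence $\ad c=-\ad Y$ is not inner, and the center vanishes in degree $2$.

\textit{Condition (a).} The derivations of degree $1$ form a completely reducible $\gl_2$-module, and $\gl_2$ maps this module into the inner derivations. So it is enough to consider a derivation $D$ of degree $1$ that commutes with $\ad\gl_2$. Such a $D$ preserves weights.

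For $f\in\gl_2$, the element $Df$ is central and lies in $\C e_1$, so $Df=0$. The element $D\theta\in\gl_2$ commutes with $\gl_2$, so it is a multiple of $h=[e_1,\theta]$. Subtracting a multiple of $\ad e_1$, we may assume that $D\theta=0$. We show that now $D=0$.

On $\fn_-$, we have $\ad\theta=\pd/\pd\theta$ and $\ad q_i=\pd/\pd p_i$. The operator $D$ anticommutes with $\ad\theta$. By \eqref{eq:nminus}, $Dq_i$ and $Ds_i$ are multiples of $\theta$ in $\Lambda$, and they are killed by $\pd/\pd\theta$. So they vanish. Also $D(\theta s_i)=0$ for degree reasons. The element $D(\theta q_j)$ is a combination of $s_1$ and $s_2$. Applying $D$ to $[q_i,\theta q_j]=0$ shows that it is killed by both $\pd/\pd p_i$, so it vanishes as well. Since $q_1q_2=[q_1,s_1]$ and $\theta q_1q_2=-[q_1,\theta s_1]$, we conclude that $D=0$ on $\fk_-$.

By weight and degree, the only remaining values of $D$ are
\[
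De_1=t\,e_2,\qquad De_4=\lambda e_5,\qquad De_5=\lambda'e_6.
\]
Applying $D$ to $[e_1,q_1]\in\fk_-$ gives $t[Y,q_1]=0$, so $t=0$. Applying it to $[e_1,e_4]=e_5$ then gives $\lambda'=-\lambda$. Finally,
\[
0=D[e_4,e_5]=\lambda[e_5,e_5]+\lambda'[e_4,e_6]=2\lambda e_{10}.
\]
Hence $D=0$. This proves (a), and completes the proof. \qed

\begin{thebibliography}{CFFR}

\bibitem[CFFR]{CFFR} D.~Calaque, G.~Felder, A.~Ferrario and C.~A.~Rossi, \textit{Bimodules and branes in deformation quantization}, Compos. Math. 147 (2011), 105--160.

\bibitem[CF]{CF} A.~S.~Cattaneo and G.~Felder, \textit{Relative formality theorem and quantisation of coisotropic submanifolds}, Adv. Math. 208 (2007), 521--548.

\bibitem[Che]{Che} S.-J.~Cheng, \textit{Differentiably simple Lie superalgebras and representations of semisimple Lie superalgebras}, J. Algebra 173 (1995), 1--43.

\bibitem[Duf]{Duf} M.~Duflo, \textit{Op\'erateurs diff\'erentiels bi-invariants sur un groupe de Lie}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 265--288.

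\bibitem[EK]{EK} P.~Etingof and D.~Kazhdan, \textit{Quantization of Lie bialgebras, I}, Selecta Math. 2 (1996), 1--41.

\bibitem[Kac]{Kac} V.~G.~Kac, \textit{Lie superalgebras}, Adv. Math. 26 (1977), 8--96.

\bibitem[KMW]{KMW} A.~Khoroshkin, S.~Merkulov and T.~Willwacher, \textit{On quantizable odd Lie bialgebras}, Lett. Math. Phys. 106 (2016), arXiv:1512.04710.

\bibitem[Kon]{Kon} M.~Kontsevich, \textit{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003), 157--216.

\bibitem[Mat]{Mat} O.~Mathieu, \textit{Homologies associated with Poisson structures}, in: Deformation theory and symplectic geometry (Ascona, 1996), Kluwer, 1997, 177--199.

\bibitem[MR]{MR} A.~Medina and Ph.~Revoy, \textit{Alg\`ebres de Lie et produit scalaire invariant}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 553--561.

\bibitem[Mer]{Mer} S.~A.~Merkulov, \textit{PROP profile of deformation quantization and graph complexes with loops and wheels}, arXiv:math/0412257.

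\bibitem[NP]{NP} W.~Niu and V.~Py, \textit{1-shifted Lie bialgebras and their quantizations}, arXiv:2503.08770.

\bibitem[Pos]{Pos} L.~Positselski, \textit{Weakly curved $A_\infty$-algebras over a topological local ring}, M\'em. Soc. Math. Fr. 159 (2018).

\bibitem[Sho]{Sho} B.~Shoikhet, \textit{Koszul duality in deformation quantization and Tamarkin's approach to Kontsevich formality}, Adv. Math. 224 (2010), 731--771.

\bibitem[Wil]{Wil} T.~Willwacher, \textit{A counterexample to the quantizability of modules}, Lett. Math. Phys. 81 (2007), arXiv:0706.0970.

\end{thebibliography}

\end{document}
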